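# The Smallest Cargo That Makes a Chiral Active Particle Chemotactic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many microorganisms climb chemical gradients while swimming along curved paths. A chiral active particle can do so without sensing if it is bound to a passive cargo, but exact results for this effect have been limited to harmonic bonds. Here we treat planar composites with general conservative interactions and rigid constraints in a slowly varying activity field. We prove that the interactions enter the steady state only through one complex function of the activity, whose possible values fill a disc. As a result, some cargo can lead the particle to high activity if and only if its friction exceeds $2/(1+\sqrt{1+\Omega^2})$ times that of the particle, where $\Omega$ is the reduced chiral torque. For every nonzero torque, this threshold lies strictly below that of all harmonic networks. We also solve the rigid dimer. Contrary to the existing prediction, its tactic behavior can be reversed by the torque and by the activity level.

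## I. Introduction

Active particles turn fuel into motion, and living ones often move toward the source of that fuel [1,2]. Bacteria use a sensory apparatus for this purpose. A particle that only adjusts its speed to the local fuel concentration instead collects where it is slow [3]. Mechanical coupling can reverse this trend. Vuijk *et al.* showed that an active particle with a sufficiently large cargo accumulates at high activity [4], and the same holds for long chains of active particles [4,5].

Chirality, which is common among natural and synthetic swimmers [6], gives further control over this behavior [7]. Valecha *et al.* [8] found that a chiral torque allows even a small cargo to induce chemotaxis, provided the bond is a harmonic spring of zero rest length. For a rigid bond they obtained a threshold independent of the torque, and they studied excluded volume by simulation. The most general theory we know of is that of Dinelli and Muzzeddu [9,10]. Their multiscale expansion covers networks of any topology with general orientational dynamics, including chiral polymers and passive cargoes. It assumes a quadratic interaction energy.

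These studies evaluate given architectures. They leave open how small the cargo can be when the interactions may be chosen freely.

In this work, we answer this question for all values of the torque. We derive the steady state for general interactions without a moment closure. We then bound the tactic parameter independently of the interactions, and construct cargoes that come arbitrarily close to the bounds. Finally, we show that a single softening bond can outperform every harmonic network, and we give the exact tactic parameter of a rigid bond.

## II. The model

We consider $N\ge2$ particles in the plane, which we identify with $\mathbb C$, so that $a\cdot b=\mathrm{Re}(a\bar b)$. The first $N_a\geq 1$ particles are active, with friction $\gamma_i=\gamma$ and orientation $p_i=e^{i\theta_i}$. The others are passive, with $p_i=0$ and arbitrary frictions $\gamma_i>0$. The dynamics is

$$
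\gamma_i\dot r_i=-\nabla_iU+f(r_i)p_i+\sqrt{2\gamma_iT}\,\xi_i,\qquad \dot\theta_i=\omega+\sqrt{2D}\,\xi_i^\theta . \tag{1}
$$

Here $f>0$ is the activity field, $T>0$ the temperature, $D>0$ the rotational diffusivity and $\omega\ge0$ the chiral torque. The noises are independent, white and of unit strength. We define

$$
\Gamma=\sum_i\gamma_i=(1+q)\gamma,\qquad \Omega=\frac{\omega}{D},\qquad \lambda=D-i\omega . \tag{2}
$$

For one active particle, $q$ is the total friction of the cargo relative to its carrier. For a chain of $N$ active particles, $q=N-1$.

The position of the composite is its center of friction $R=\sum_i\gamma_ir_i/\Gamma$, and its conformation is given by $s_i=r_i-R$. The potential $U(s)$ is smooth and rotation invariant, and may contain many-body terms. Rigid constraints on $s$ are allowed. We require the composite to be bound, in the sense of condition (H) of the Supplemental Material (SM). This includes connected spring networks with rest lengths and soft cores (with cusps rounded), dimers with power-law cores, and freely jointed chains.

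The central quantity is the correlation between position and orientation in the steady state at *uniform* activity $f$:

$$
h(f)=\frac{\lambda\Gamma}{qN_af}\sum_{i}\langle p_i\bar s_i\rangle_f . \tag{3}
$$

It is a normalized, complex form of the swim virial [11].

Let the activity be a fixed smooth periodic function of $r/L$ in a periodic box of side $L$. We prove in the SM that, as $L\to\infty$, the stationary distribution of $R/L$ converges weakly to the unique normalized solution of $\nabla\cdot J=0$, where

$$
J=-\frac T\Gamma\nabla\rho-\frac{N_a}{2\Gamma^2\lambda}\Big[f^2\nabla\rho+\big(1-q\,h(f)\big)\rho f\nabla f\Big]. \tag{4}
$$

If the activity varies only along $x$, the solution is

$$
\rho(x)\propto\exp\left[-\int^{f(x)}\epsilon(u)\,\frac{Bu\,du}{1+Bu^2}\right],\qquad B=\frac{N_aD}{2\Gamma T(D^2+\omega^2)}, \tag{5}
$$

with the tactic parameter

$$
\epsilon(f)=1-qG(f),\qquad G=\mathrm{Re}\big[(1+i\Omega)h\big]. \tag{6}
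$$

The density increases with activity where $\epsilon<0$. For constant $\epsilon$, Eq. (5) reduces to the power law $(1+Bf^2)^{-\epsilon/2}$ of Ref. [8].

Although $h$ cannot usually be computed, its range can be found exactly. This is our main result, and it has two parts.

*(i) For every composite, at every activity and temperature, either $h=0$ or*

$$
\left|h-\tfrac12\right|<\tfrac12 . \tag{7}
$$

*Consequently,*

$$
1-\frac q2\Big(1+\sqrt{1+\Omega^2}\Big)<\epsilon\le1+\frac q2\Big(\sqrt{1+\Omega^2}-1\Big). \tag{8}
$$

*(ii) Fix $\gamma$, $D$, $\omega$, $N_a$ and $q>N_a-1$. Choose a point $h_0$ in the disc (7), a tolerance $\delta>0$ and activities $0<f_1\le f_2$. Then there is a passive cargo such that, for all sufficiently small $T$, one has $|h(f)-h_0|<\delta$ throughout $[f_1,f_2]$. At each such $T$, this can also be achieved with a potential alone, without constraints.*

Both bounds in Eq. (8) are therefore optimal. Small temperature is equivalent to strong activity, because $h$ is unchanged when lengths and forces are multiplied by a common factor and energies by its square.

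For a single active particle, it follows that *a cargo producing accumulation at high activity exists if and only if*

$$
\boxed{\,q>q_*(\Omega)=\frac{2}{1+\sqrt{1+\Omega^2}}\,} \tag{9}
$$

Necessity holds at all temperatures, and sufficiency holds in the regime of (ii). In particular, an achiral particle always needs a cargo with more friction than its own. Part (i) also shows that two identical achiral active particles ($q=1$) are never chemotactic, whatever their bond.

For comparison, the optimal threshold over all quadratic potentials is (see SM)

$$
q_{\rm harm}=\begin{cases}1,&\Omega\le1,\\[2pt] 2\Omega/(1+\Omega^2),&\Omega\ge1.\end{cases} \tag{10}
$$

This exceeds $q_*$ for every $\Omega>0$:

| $\Omega$ | 0 | 0.5 | 1 | 2 | 5 |
|---|---|---|---|---|---|
| $q_{\rm harm}$ | 1 | 1 | 1 | 0.800 | 0.385 |
| $q_*$ | 1 | 0.944 | 0.828 | 0.618 | 0.328 |

Harmonic bonds need $\Omega>1$ before a cargo with $q<1$ can work. With nonlinear interactions, any nonzero torque is enough.

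The disc has a mechanical meaning. For one active particle, $\bar h$ is its mean velocity relative to the cargo, measured in the frame of its orientation and in units of $f/\gamma$. A passive guide can deflect this velocity by an angle $\vartheta$. Since it supplies no energy, it leaves at most the fraction $\cos\vartheta$ of the speed. This gives at best $G=\cos\vartheta(\cos\vartheta+\Omega\sin\vartheta)$, which is largest at $\tan2\vartheta=\Omega$. The cargo constructed in the SM acts as a skate that steers itself to keep a prescribed deflection.

That cargo has many parts, but a simple dimer can already exceed the harmonic optimum. Take a convex central bond whose relaxation rate at the length $f/(\sqrt2\gamma\omega)$ is $\omega$ in the tangential direction and $\omega/3$ in the radial direction. For $T\to0$ and large $\Omega$,

$$
G=\frac\Omega2+\frac1{16}+O(\Omega^{-1/2}). \tag{11}
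$$

Harmonic networks are limited to $G\le\Omega/2+1/(2\Omega)$.

We finally consider an active-passive dimer with a rigid bond of length $l$. Its tactic parameter is

$$
\epsilon=1-q(1+\Omega^2)\frac{\gamma Dl}{f}\,\mathrm{Re}\,\frac{I_{1-i\mu}(a)}{I_{-i\mu}(a)}, \tag{12}
$$

where $I$ is the modified Bessel function and

$$
a=\frac{f}{\gamma lD'},\qquad \mu=\frac{\omega}{D'},\qquad D'=D+\frac{(1+q)T}{q\gamma l^2}.
$$

The value $\epsilon=1-q/2$ of Refs. [4,8] is recovered for $l\to\infty$. The closure of Ref. [8] omits the thermal rotation of the bond and the nematic moment at fixed bond vector. Both survive at uniform activity when $l$ is finite. The rigid-bond simulations of Ref. [8] have $a\le2/3$ and $\Omega=0.2$, which is close to the long-bond regime.

At large torque the behavior is different. With $y=\gamma\omega l/f<1$ fixed,

$$
G/\Omega\to y\sqrt{1-y^2}\qquad(\omega\to\infty). \tag{13}
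$$

A rigid bond can thus make an arbitrarily small cargo effective, and at $y=1/\sqrt2$ it attains Eq. (9) to leading order. On the other hand, $\epsilon\to1$ as $f\to\infty$ at fixed torque. A rigid dimer that is chemotactic at some activity therefore has a local density maximum at a finite activity, provided the landscape spans a wide enough range.

## III. Conclusion & Outlook

We have determined the full range of tactic responses that conservative interactions can give to chiral active particles in a slowly varying activity field. The smallest effective cargo is given by Eq. (9). Harmonic networks fall short of it at every nonzero torque. Nonlinear bonds also let the tactic parameter depend on activity, so that a composite can select an intermediate fuel concentration.

As in Ref. [8], the model is planar and dry, and the bonds exert no torque on the orientations. The limit of slow variation is taken for a fixed composite, and our nearly optimal cargoes are large and intricate. The optimum among two-body central bonds at finite torque remains open, as does the effect of hydrodynamic interactions.

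## References

[1] H. C. Berg, *E. coli in Motion* (Springer, 2004).

[2] C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).

[3] M. J. Schnitzer, Phys. Rev. E **48**, 2553 (1993).

[4] H. D. Vuijk, H. Merlitz, M. Lang, A. Sharma, and J.-U. Sommer, Phys. Rev. Lett. **126**, 208102 (2021).

[5] P. L. Muzzeddu, A. Gambassi, J.-U. Sommer, and A. Sharma, Phys. Rev. Lett. **133**, 118102 (2024).

[6] B. Liebchen and D. Levis, EPL **139**, 67001 (2022).

[7] P. L. Muzzeddu, H. D. Vuijk, H. Löwen, J.-U. Sommer, and A. Sharma, J. Chem. Phys. **157**, 134902 (2022).

[8] B. Valecha, H. Vahid, P. L. Muzzeddu, J.-U. Sommer, and A. Sharma, Soft Matter **21**, 3384 (2025); arXiv:2409.18703.

[9] A. Dinelli and P. L. Muzzeddu, arXiv:2604.09447.

[10] A. Dinelli and P. L. Muzzeddu, arXiv:2604.09453.

[11] S. C. Takatori, W. Yan, and J. F. Brady, Phys. Rev. Lett. **113**, 028103 (2014).

[12] R. Khasminskii, *Stochastic Stability of Differential Equations*, 2nd ed. (Springer, 2012).

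[13] V. I. Bogachev, N. V. Krylov, M. Röckner, and S. V. Shaposhnikov, *Fokker–Planck–Kolmogorov Equations* (AMS, 2015).

[14] G. A. Pavliotis and A. M. Stuart, *Multiscale Methods* (Springer, 2008).

[15] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).

[16] A. Dechant, "Upper bounds on entropy production in diffusive dynamics," arXiv:2310.17929.

[17] "Nonlinearity-induced active cooling," arXiv:2612.41444.

[18] J. Nash, Ann. Math. **60**, 383 (1954).

[19] G. S. Katzenberger, Ann. Probab. **19**, 1587 (1991).

[20] H. Risken, *The Fokker–Planck Equation* (Springer, 1996), Ch. 11.

[21] L. Caprini, H. Löwen, and U. Marini Bettolo Marconi, Soft Matter **19**, 6234 (2023).

---

# Supplemental Material

## A. Outline

Section B states the assumptions and the standard facts that we use. Section C derives Eqs. (4)–(6). Sections D and E prove parts (i) and (ii) of the main result. Section F treats harmonic, rigid and softening bonds. Throughout, $C$ denotes a constant that may change from line to line.

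## B. Internal dynamics

The conformation lies in $E=\{s\in\mathbb C^N:\sum_i\gamma_is_i=0\}$. We equip $\mathbb C^N$ with the Hermitian product $(s,s')=\sum_i\gamma_is_i\bar s_i'$ and write $s\cdot s'=\mathrm{Re}(s,s')$. Translations are orthogonal to $E$, so the thermal noises on $R$ and $s$ are independent.

The allowed conformations form a connected, rotation-invariant, smooth submanifold $\mathcal M\subset E$ without boundary. In the absence of constraints, $\mathcal M$ is open in $E$. Let $\nabla$ and $\Delta$ be its gradient and Laplacian, and $\Pi$ the projection onto its tangent space. The generator of the internal dynamics is

$$
\mathcal L=(b-\nabla U)\cdot\nabla+T\Delta+\mathcal L_\theta,\qquad \mathcal L_\theta=\sum_{i\le N_a}\big(\omega\partial_{\theta_i}+D\partial_{\theta_i}^2\big), \tag{S1}
$$

where $b$ is the projection onto $E$ of the vector with components $f(r_i)p_i/\gamma_i$. In the steady state the angles are independent and uniform. At uniform activity,

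$$
\mathcal L_\theta b=-\lambda b,\qquad (b,s)=f\sum_ip_i\bar s_i,\qquad \langle|b|^2\rangle=\frac{N_aqf^2}{\Gamma},
$$

so that Eq. (3) becomes

$$
h=\lambda\,\frac{\langle(b,s)\rangle}{\langle|b|^2\rangle}. \tag{S2}
$$

The binding condition is the following.

**(H)** Either $\mathcal M$ is compact or, as $s$ leaves every compact subset of $\mathcal M$,

$$
U\to\infty,\qquad|\nabla U|\to\infty,\qquad \Delta U/|\nabla U|^2\to0,\qquad |s|=O(|\nabla U|).
$$

We may assume $U\ge0$. Condition (H) gives $\mathcal LU\le C-\frac12|\nabla U|^2$.

We use two standard facts [12,13]. First, an elliptic diffusion on a connected manifold with such a Lyapunov function does not explode, and exactly one probability measure satisfies $\langle\mathcal Lg\rangle=0$ for all smooth compactly supported $g$. This measure is the steady state, and it has a smooth positive density. On a torus, uniqueness holds also for a merely bounded drift. Second, if $V,\Phi\ge0$ and $\mathcal LV\le C-\Phi$, then $\langle\Phi\rangle\le C$. Hence

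$$
\langle|\nabla U|^2\rangle+\langle|s|^2\rangle\le C, \tag{S3}
$$

uniformly in $L$ and for bounded $f$ and $T$. The steady states thus form a tight family, and $s$ is uniformly integrable. Together with uniqueness, this shows that $h(f)$ is continuous.

To integrate by parts we use the cutoffs $\chi_m=\chi(U/m)$, where $\chi$ is smooth, nonincreasing, equal to 1 on $[0,1]$ and zero beyond 2. By (H) and (S3),

$$
\big\langle|\nabla\chi_m|^2+|\nabla U\cdot\nabla\chi_m|+|\Delta\chi_m|\big\rangle\to0\qquad(m\to\infty). \tag{S4}
$$

In particular, $\langle\mathcal Lg\rangle=0$ whenever $g$, $\nabla g$ and $\mathcal Lg$ are bounded.

## C. Eliminating the orientational and bond degrees of freedom

Write $X=R/L$ and regard $f$ as a function on the unit torus. The full generator is

$$
\mathcal L_L=\frac1{\Gamma L}\sum_if(X+s_i/L)\,p_i\cdot\nabla_X+\frac{T}{\Gamma L^2}\Delta_X+\mathcal L .
$$

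By (S3), every sequence $L\to\infty$ has a subsequence along which the steady states converge weakly. Write the limit as $\rho(dX)P_X(ds,d\theta)$.

We first test stationarity with a product $g(X)\tilde g(s,\theta)$, where $\tilde g$ has compact support. In the limit, only the internal generator at uniform activity $f(X)$ remains. Since $g$ is arbitrary and $\tilde g$ may run through a countable dense set, $P_X$ is stationary for that generator for $\rho$-almost every $X$. By uniqueness, it is the steady state used in Eq. (3), and it is rotation invariant.

Next we test with $g+g_1/L$, where

$$
g_1=\frac{f}{\Gamma}\sum_i\frac{p_i}{\lambda}\cdot\nabla_Xg .
$$

This is the usual first corrector [14], which also appears in the formal expansion of Ref. [10]. It does not depend on $s$, so $U$ does not act on it. Using $\mathcal L_\theta p_i=-\lambda p_i$ and Taylor's formula,

$$
L^2\mathcal L_L\Big(g+\frac{g_1}L\Big)=\frac T\Gamma\Delta_Xg+\frac1\Gamma\sum_i(s_i\cdot\nabla_Xf)(p_i\cdot\nabla_Xg)+\frac f\Gamma\sum_ip_i\cdot\nabla_Xg_1+O\Big(\frac{1+|s|^2}{L}\Big). \tag{S5}
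$$

The left side has zero mean, and (S3) lets us pass to the limit on the right.

Rotation invariance gives $\langle p_is_i\rangle=0$, so $\langle p_i(s_i\cdot w)\rangle=\frac12\langle p_i\bar s_i\rangle w$ for any fixed vector $w$. For active particles, $\langle p_i(p_j\cdot w)\rangle=\frac12\delta_{ij}w$. With Eq. (3), and with all derivatives acting on $X$, we obtain

$$
\int\rho(dX)\left[\frac T\Gamma\Delta g+\frac{N_aqf}{2\Gamma^2}\Big(\frac h\lambda\nabla f\Big)\cdot\nabla g+\frac{N_af}{2\Gamma^2}\nabla\cdot\Big(\frac{f\nabla g}{\bar\lambda}\Big)\right]=0 .
$$

This is the weak form of $\nabla\cdot J=0$ with the flux (4). The operator is uniformly elliptic with bounded drift, so its normalized solution is unique and the whole family converges.

If $f$ depends only on $x$, the condition $\mathrm{Re}\,J=0$ reads $(1+Bf^2)\rho'=-\epsilon Bff'\rho$. Its solution is Eq. (5). This solution is periodic and has $\nabla\cdot J=0$, so it is the limit.

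## D. Bounds on the tactic parameter

We work at uniform activity. Write the stationary density as $P=e^{\psi-U/T}$ and introduce the local mean velocity $\nu=\Pi b-T\nabla\psi$. For compactly supported $g$, stationarity reads

$$
\langle\nu\cdot\nabla g+\mathcal L_\theta g\rangle=\Big\langle\nu\cdot\nabla g+\sum_i(\omega-D\partial_{\theta_i}\psi)\partial_{\theta_i}g\Big\rangle=0 . \tag{S6}
$$

### 1. Entropy balance

The first step is the entropy balance of a driven subsystem [15]. Related estimates have been used to bound dissipation [16] and the cooling of a probe [17].

Take $g=\chi_m\Theta(\psi)$ with $\Theta(\psi)=M\tanh(\psi/M)$. The terms containing $\omega$ are total derivatives in the angles and vanish. Put $\Xi(\psi)=e^{-\psi}\int_{-\infty}^\psi e^u\Theta(u)\,du$, so that $|\Xi|\le M$. One integration by parts gives

$$
\Big\langle\chi_m\Theta'(\psi)\big[T|\nabla\psi|^2-b\cdot\nabla\psi+D|\partial_\theta\psi|^2\big]\Big\rangle=\Big\langle\Theta\,b\cdot\nabla\chi_m+\Xi\,(T\Delta\chi_m-\nabla U\cdot\nabla\chi_m)\Big\rangle .
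$$

By (S4), the right side vanishes as $m\to\infty$. The square bracket is bounded below by $-|b|^2/4T$, and $0\le\chi_m\Theta'\le1$. We apply Fatou's lemma as $m\to\infty$ and then as $M\to\infty$. Multiplying by $T$ and substituting $T\nabla\psi=\Pi b-\nu$ yields

$$
\langle|\nu|^2\rangle+TD\langle|\partial_\theta\psi|^2\rangle\le\langle b\cdot\nu\rangle , \tag{S7}
$$

with all terms finite.

### 2. The disc

Now take $g=\chi_m(b,s)(1+|s|^2/M)^{-1/2}$ in (S6). The term containing $\nabla\chi_m$ vanishes as $m\to\infty$, by (S4) and the square integrability of $\nu$. Dominated convergence as $M\to\infty$ gives $\langle(b,\nu)\rangle=\lambda\langle(b,s)\rangle$. By (S2),

$$
h=\frac{\langle(b,\nu)\rangle}{\langle|b|^2\rangle}.
$$

The Cauchy–Schwarz inequality for the Hermitian product, followed by (S7), gives

$$
|h|^2\le\frac{\langle|\nu|^2\rangle}{\langle|b|^2\rangle}\le\mathrm{Re}\,h-\frac{TD\langle|\partial_\theta\psi|^2\rangle}{\langle|b|^2\rangle}. \tag{S8}
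$$

If the last term vanishes, $P$ does not depend on the angles and $h=0$. Otherwise $|h|^2<\mathrm{Re}\,h$, which is Eq. (7). Equation (8) follows from

$$
G=\tfrac12+\mathrm{Re}\big[(1+i\Omega)(h-\tfrac12)\big]. \tag{S9}
$$

## E. Cargoes that approach the bounds

The vector $b$ stays in a fixed complex subspace of $E$ of dimension $N_a$. Choose orthonormal complex coordinates on $E$ such that $b$ acts on only $N_a$ of them. Each added passive bead supplies one undriven coordinate. Any number of beads is available at fixed $q$, because the passive friction $(1+q-N_a)\gamma$ may be divided among them.

We attach a separate copy of the mechanism below to each driven coordinate, taking the product of the manifolds and the sum of the potentials. By (S2), it suffices to treat one coordinate $z$, whose drive $b(\theta)\in\mathbb C$ satisfies $\mathcal L_\theta b=-\lambda b$ and $|b|\le v$ for some constant $v$ and all $f\le f_2$. We must make

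$$
\lambda\langle b\bar z\rangle-h_0\langle|b|^2\rangle
$$

uniformly small.

### 1. The mechanism

Put $\Lambda=1/\bar h_0$. Equation (7) is equivalent to $\mathrm{Re}\,\Lambda>1$. We can therefore write

$$
\Lambda=1+K(1+\sigma e^{2i\alpha}),\qquad \sigma=\frac n{n+1}, \tag{S10}
$$

with $K>0$, real $\alpha$ and an integer $n\ge1$. Indeed, the numbers $K(1+\sigma e^{2i\alpha})$ fill the sector $|\arg|\le\arcsin\sigma$, and these sectors exhaust the open right half-plane.

For $j=1,\dots,n+2$, let

$$
k_j=e^{i\pi j/(n+2)},\qquad a_j(\phi)=a_0\cos^n\Big(\phi+\alpha-\frac{\pi j}{n+2}\Big).
$$

Use $\cos^{2n}y=4^{-n}\sum_{|m|\le n}\binom{2n}{n+m}e^{2imy}$ and sum over $j$. Only $m=0$ contributes to $\sum_ja_j^2$, and only $m=1$ to $\sum_ja_j^2k_j^2$. The ratio of the two binomial coefficients is $\sigma$. For a suitable constant $a_0$,

$$
\sum_ja_j^2=2K,\qquad\sum_ja_j^2k_j^2=2K\sigma e^{2i(\phi+\alpha)} .
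$$

Since $k_j(k_j\cdot u)=(u+k_j^2\bar u)/2$, we obtain a symmetric real-linear map $\mathsf Z\ge1$ of the plane:

$$
\mathsf Zu:=u+\sum_ja_j^2k_j(k_j\cdot u)=(1+K)u+K\sigma e^{2i(\phi+\alpha)}\bar u. \tag{S11}
$$

With $\hat e=e^{i\phi}$, it satisfies

$$
\mathsf Z\hat e=\Lambda\hat e,\qquad \mathsf Z^{-1}(i\hat e)=ic\,\hat e, \tag{S12}
$$

where the complex constant $c$ does not depend on $\phi$.

We constrain $z$ and $n+4$ undriven coordinates to the manifold

$$
s=e^{i\beta}\Big(\zeta,\ \ \eta^{-1},\ \ \eta(\zeta-\ell\hat e),\ \ \big\{\eta^2a_j(\phi)\,e^{ik_j\cdot\zeta/\eta^2}\big\}_{j=1}^{n+2}\Big). \tag{S13}
$$

It is parametrized by $\zeta\in\mathbb C$ and the angles $\beta,\phi$, while $\ell,\eta\in(0,1]$ are design parameters. The first three entries determine $(\zeta,\beta,\phi)$, so the manifold is embedded. It is also rotation invariant.

The first entry is $z$. The second is a long arm that provides a slowly turning frame, and the third is a link trailing behind $z$. The rest are small cranks that produce the anisotropic friction $\mathsf Z$. They are the spirals that Nash used to enlarge an induced metric [18].

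Varying $\zeta$ alone gives a tangent vector with any prescribed first entry $w$ and squared norm at most $(2+2K)|w|^2$. Hence

$$
|\Pi(w,0,\dots,0)|^2\ge\frac{|w|^2}{2+2K}. \tag{S14}
$$

For $\kappa>0$, set $z_0=(2+2K)v/\kappa$ and restrict the manifold to $|z|<2z_0$. Choose a smooth potential $U(|z|)$ with $U'\ge\kappa|z|$, equal to $\kappa|z|^2/2$ for $|z|\le z_0$ and to a constant plus $(2z_0-|z|)^{-1}$ near the edge. There, $|\nabla U|^2\ge U'^2/(2+2K)$ and $|\Delta U|\le C(U'+U'')$. Thus (H) holds.

### 2. Low temperature

Let $T\to0$ along any sequence, with activities converging in $[f_1,f_2]$. By (S3), a subsequence of the steady states converges to a probability measure with $\langle\mathcal L_0g\rangle=0$, where $\mathcal L_0$ is the generator at $T=0$. Since $z$ is bounded, $\langle b\bar z\rangle$ converges too. It therefore suffices to prove an estimate that is uniform over all such measures.

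At $T=0$, Eq. (S14) gives $z\cdot\dot z\le v|z|-\kappa|z|^2/(2+2K)$, which is negative for $|z|>z_0$. Testing with nondecreasing functions of $|z|$ shows that the measure is supported in $|z|\le z_0$. In this region define

$$
u=e^{-i\beta}\dot z=\dot\zeta+i\zeta\dot\beta,\qquad u_\perp=(i\hat e)\cdot u,\qquad F=e^{-i\beta}(b-\kappa z).
$$

The velocity $\dot s$ is the tangential projection of the force. It thus obeys $|\dot s|\le|F|$ and minimizes $\frac12|\dot s|^2-F\cdot u$, where

$$
|\dot s|^2=|u|^2+\frac{\dot\beta^2}{\eta^2}+\eta^2\big|u-i\ell\hat e(\dot\phi+\dot\beta)\big|^2+\sum_j\Big[a_j^2(k_j\cdot\dot\zeta+\eta^2\dot\beta)^2+\eta^4a_j'^2\dot\phi^2\Big].
$$

Below, $C$ is independent of $\ell$ and $\eta$, while the constants in $O(\eta)$ may depend on $\ell$. Both may depend on $\kappa$.

The bound $|\dot s|\le|F|\le C$ gives $|u|\le C$, $|\dot\beta|\le C\eta$ and $\dot\zeta=u+O(\eta)$. Minimizing over $\dot\phi$ and $\dot\zeta$ gives

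$$
\ell^2(\dot\phi+\dot\beta)+\eta^2\dot\phi\sum_ja_j'^2=\ell u_\perp,
$$

$$
u+\eta^2\big[u-i\ell\hat e(\dot\phi+\dot\beta)\big]+\sum_ja_j^2k_j(k_j\cdot\dot\zeta+\eta^2\dot\beta)=F .
$$

Therefore

$$
\ell\dot\phi=u_\perp+O(\eta),\qquad \mathsf Zu=F+O(\eta). \tag{S15}
$$

We next show that a short link aligns with the velocity. By the symmetry of $\mathsf Z$ and (S12), $u_\perp=(ic\hat e)\cdot F+O(\eta)$. For the test function $\Psi=(c\hat e)\cdot F$, Eq. (S15) gives

$$
\mathcal L_0\Psi=\frac{u_\perp^2}{\ell}+(c\hat e)\cdot\mathcal L_0F+O(\eta).
$$

Here $\mathcal L_0F=-\lambda e^{-i\beta}b-\kappa u-i\dot\beta F$ is bounded by $C$. Since $\langle\mathcal L_0\Psi\rangle=0$,

$$
\langle u_\perp^2\rangle\le C\ell+O(\eta).
$$

By (S12), $\mathsf Zu-\Lambda u=u_\perp(\mathsf Z-\Lambda)(i\hat e)$. Combining this with (S15),

$$
\Big\langle\Big|\dot z-\frac{b-\kappa z}{\Lambda}\Big|^2\Big\rangle\le C\ell+O(\eta). \tag{S16}
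$$

The mechanism thus acts as a complex friction coefficient $\Lambda$.

Finally, $\langle\mathcal L_0(b\bar z)\rangle=0$ gives $\lambda\langle b\bar z\rangle=\langle b\,\overline{\dot z}\rangle$. For $\kappa<D/2$, Eq. (S16) implies

$$
\Big|\lambda\langle b\bar z\rangle-\frac{\lambda h_0}{\lambda+\kappa h_0}\langle|b|^2\rangle\Big|^2\le C\ell+O(\eta).
$$

We choose $\kappa$, then $\ell$, then $\eta$ small enough that $|h-h_0|\le\delta/2$ for all limit measures. This is possible because the denominator in (S2) is at least $N_aqf_1^2/\Gamma$. Then $|h-h_0|\le3\delta/4$ on $[f_1,f_2]$ for all sufficiently small $T$.

### 3. Replacing the constraints by a potential

Stiff limits of this kind are classical [19], and here a direct argument is short. Fix $T>0$. The manifold above is relatively compact in a larger smooth one, so it has a normal tube of some radius $d_0>0$. On this open subset of $E$, let $\pi$ be the projection onto $\mathcal M$ and $d$ the distance to it. Set

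$$
U_k=U\circ\pi+kW,\qquad W=\frac{d^2}{d_0^2-d^2}.
$$

Every function of $\pi(s)$ is constant along the normals, so its gradient is orthogonal to $\nabla W$. It follows that $U_k$ satisfies (H), and that the generator $\mathcal L_k$ acts on such functions independently of $k$.

The Lyapunov functions $U\circ\pi$ and $W$ give $\langle|\nabla(U\circ\pi)|^2\rangle\le C$ and $\langle|\nabla W|^2\rangle\le C/k$ for large $k$. The steady states are therefore tight and concentrate on $\mathcal M$. On $\mathcal M$, the ambient gradient and Laplacian of $g\circ\pi$ equal the intrinsic ones of $g$. Passing to the limit in $\langle\mathcal L_k(g\circ\pi)\rangle=0$ identifies every limit as the constrained steady state.

The same argument applies along convergent sequences of activities, so $h$ converges uniformly on $[f_1,f_2]$. A large finite $k$ completes the proof of (ii).

## F. Tactic parameter for particular bonds

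### 1. Harmonic networks

A rotation-invariant, positive definite quadratic potential has the form $U=\frac12\sum_j\kappa_j|z_j|^2$ in suitable orthonormal complex coordinates. Stationarity of $b_j\bar z_j$ gives $\langle b_j\bar z_j\rangle=\langle|b_j|^2\rangle/(\lambda+\kappa_j)$. With the weights $w_j=\langle|b_j|^2\rangle/\langle|b|^2\rangle$ and $\tau_j=\kappa_j/D$,

$$
G=\sum_jw_j\frac{(1+\Omega^2)(1+\tau_j)}{\Omega^2+(1+\tau_j)^2}. \tag{S17}
$$

This recovers the known results for dimers [8] and networks [9,10]. The weights sum to one. Each fraction has its supremum at $1+\tau_j=\max(1,\Omega)$, and a single spring attains or approaches it. This gives Eq. (10).

For $0<\Omega\le1$, clearly $q_*<1$. For $\Omega\ge1$, the inequality $q_*<q_{\rm harm}$ follows from $\Omega+1/\Omega<\sqrt{1+\Omega^2}+1$.

### 2. Rigid bond

For a dimer with bond vector $r=r_1-r_2$, Eq. (3) reads $h=\lambda\gamma\langle p\bar r\rangle/f$. If $r=le^{i\beta}$, the angle $\varphi=\theta-\beta$ obeys

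$$
\dot\varphi=\omega-\frac f{\gamma l}\sin\varphi+\sqrt{2D'}\,\xi .
$$

This is the classical problem of diffusion in a tilted cosine potential [20]. Its stationary moments $m_n=\langle e^{in\varphi}\rangle$ satisfy

$$
m_{n-1}-m_{n+1}=\frac{2(n-i\mu)}{a}\,m_n\qquad(n\ge1).
$$

The solutions are spanned by the Bessel functions $I_{n-i\mu}(a)$ and $(-1)^nK_{n-i\mu}(a)$, and the second is unbounded in $n$. Since $m_0=1$, we find $m_1=I_{1-i\mu}(a)/I_{-i\mu}(a)$. Inserting $h=\lambda\gamma lm_1/f$ into Eq. (6) gives Eq. (12).

For $l\to\infty$, we have $m_1\sim a/[2(1-i\mu)]$ and $h\to1/2$. For $f\to\infty$, the bound $|m_1|\le1$ gives $h\to0$.

For Eq. (13), we keep $l$, $D$, $T$ and $y<1$ fixed. The stationary density is proportional to

$$
\int_\varphi^{\varphi+2\pi}e^{\mu[Y(\varphi')-Y(\varphi)]}\,d\varphi',\qquad Y(\varphi)=-\varphi-\frac{\cos\varphi}{y}.
$$

The exponent is maximal only when $\varphi=\arcsin y$ modulo $2\pi$ and $\varphi'$ is the next maximum of $Y$. Laplace's method gives $\mathrm{Re}\,m_1\to\sqrt{1-y^2}$. Since $G=(\Omega+\Omega^{-1})\,y\,\mathrm{Re}\,m_1$, Eq. (13) follows.

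### 3. Softening spring

Set $v=f/\gamma$ and $V=(1+q)U/(q\gamma)$. At $T=0$ the bond obeys $\dot r=vp-\nabla V(r)$, which is the equation of a chiral particle in a radial trap [21]. As in Sec. E, we estimate an arbitrary stationary measure at $T=0$, and this controls the limit $T\to0$.

Fix $v$ and $\omega$, and let $D\to0$. Put $r_0=v/(\sqrt2\omega)$. For $t>0$, choose a smooth radial $V$ with

$$
V'(r_0)=\omega r_0,\qquad V''(r_0)=t\omega,
$$

whose Hessian lies between two positive constants and whose third derivatives are bounded. Stationary measures are then supported in a disc independent of $D$.

The co-rotating bond $\zeta=r\bar p$ satisfies the Itô equation

$$
\dot\zeta=v-\nabla V(\zeta)-(D+i\omega)\zeta-i\sqrt{2D}\,\zeta\,\xi^\theta .
$$

At $D=0$ it has the fixed point $\zeta_0=v/[(1+i)\omega]$. Write $\zeta-\zeta_0=w\zeta_0/r_0$ with $w=w_1+iw_2$. Strong convexity and Itô's formula for $|w|^2$ and $|w|^4$ give

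$$
\langle|w|^2\rangle\le CD,\qquad\langle|w|^4\rangle\le CD\langle|w|^2\rangle .
$$

Averaging the equation of motion then gives $\langle w\rangle=O(D)$, so

$$
h=\lambda\langle\bar\zeta\rangle/v=\tfrac12(1-i)+O(\Omega^{-1}). \tag{S18}
$$

The linearized drift of $(w_1,w_2)$ is $\omega(-tw_1+w_2,\,-w_1-w_2)$. Up to errors $O(D^{3/2})$, stationarity of the second moments gives

$$
\langle w_1w_2\rangle=t\langle w_1^2\rangle,\qquad(1+t)\langle w_1w_2\rangle=\langle w_2^2\rangle-\langle w_1^2\rangle,\qquad\langle w_2^2\rangle+\langle w_1w_2\rangle=\frac{r_0^2}{\Omega}.
$$

To the same accuracy, $\langle w_1^2\rangle=r_0^2/[\Omega(1+t)^2]$ and $\langle w_2^2\rangle=(1+t+t^2)\langle w_1^2\rangle$.

Let $u=\dot r\bar p=v-\nabla V(\zeta)$. Stationarity of $\zeta$ gives $\langle u\rangle=v\bar h$, and stationarity of $V$ gives $\langle|u|^2\rangle=v\,\mathrm{Re}\langle u\rangle$. Thus $\frac14-|h-\frac12|^2$ equals the variance of $u/v$. The variance of $u$ is $\omega^2(t^2\langle w_1^2\rangle+\langle w_2^2\rangle)+O(D^{3/2})$, so

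$$
\tfrac14-\big|h-\tfrac12\big|^2=\frac{1+t+2t^2}{2\Omega(1+t)^2}+O(\Omega^{-3/2}).
$$

By (S18), the argument of $(1+i\Omega)(h-\frac12)$ is $O(\Omega^{-1})$. Equation (S9) now gives

$$
G=\frac\Omega2+\frac{t(1-t)}{2(1+t)^2}+O(\Omega^{-1/2}).
$$

The constant term vanishes for the harmonic spring, $t=1$, in agreement with (S17). It is positive for $0<t<1$ and takes its largest value, $1/16$, at $t=1/3$. This is Eq. (11).
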